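\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bcal}{\mathcal B}
\newtheorem*{theono}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The balanced model metric near infinity]{The balanced model metric near infinity: the exponent and the sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove J.~Sun's conjecture that the function defining the logarithmic balanced model metric is asymptotic to $C_\beta x^\beta e^x$, in the whole range $\beta<1$. For every $\beta\ne0$, the relative error oscillates with amplitude of exact order $x^{-1/4}e^{-2\sqrt{\pi x}}$. We also give a lower bound for $C_\beta$ and its behavior as $\beta\to0$ and as $\beta\to1$.
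\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The logarithmic balanced model metric was introduced by J.~Sun and S.~Sun \cite{SS} as a local model for balanced embeddings near a divisor. The geometric motivation can be found there.

For a separable Hilbert space $\mathcal H$, let $\iota$ send a point of $\mathbb P(\mathcal H)$ to the orthogonal projection onto the corresponding line. Let $X$ be a complex manifold and $D$ a divisor, with volume forms $d\mu$ and $d\nu$. In the convention of \cite{SS}, a holomorphic embedding $F:X\to\mathbb P(\mathcal H)$ is $(\beta,C)$-balanced when
$$\int_X\iota(F)\,d\mu+\beta\int_D\iota(F)\,d\nu=C\cdot\mathrm{Id}.$$
In the model case $X=\mathbb C$, $D=\{0\}$, $d\mu$ is the area divided by $\pi$, and $F(z)=[\sqrt{c_0}:\sqrt{c_1}z:\sqrt{c_2}z^2:\cdots]$. This map is $(\beta,1)$-balanced exactly when $f(x)=\sum c_nx^n$ satisfies
\begin{equation}\label{e-1}
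\int_0^\infty\frac{f(sx)}{f(x)}\,dx=\frac1{1-s}-\beta,\qquad 0\le s<1.
\end{equation}
By a \emph{solution} we mean an entire function with non-negative coefficients and $f(0)=1$ that satisfies \eqref{e-1}. Taking $s=0$ shows that $\beta<1$ is necessary.

For $\beta=0$, R\'enyi and Vincze asked whether $e^x$ is the only solution. Miles and Williamson \cite{MW} proved that it is, after partial results in \cite{HW,HV}. For $\beta\in[0,1)$, existence, uniqueness and asymptotics were treated in three successive papers.

\begin{theono}[\cite{SS,S2,S3}]
For $\beta\in[0,1)$ there is a unique solution $f_\beta$, and
$$f_\beta(x)=C_\beta x^{\omega(\beta)}e^x\Big(1+O\big(x^{-1/2}(\log x)^{13}\big)\Big)$$
for some $C_\beta>0$ and some increasing function $\omega\le1$.
\end{theono}

The exponent was not identified there, and even its continuity was left open. The expected answer is the following.

\begin{conj}[\cite{S2,S3}]\label{conj}
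$f_\beta(x)\sim C_\beta x^\beta e^x$ as $x\to+\infty$.
\end{conj}

Our main result proves this conjecture for every admissible $\beta$ and finds the exact size of the error.

\begin{theorem}\label{thm-main}
For every $\beta<1$, equation \eqref{e-1} has exactly one solution $f_\beta$. There are $C_\beta>0$, $A_\beta\ge0$ and $\theta_\beta\in\R$ such that, as $x\to+\infty$,
\begin{equation}\label{e-main}
\frac{f_\beta(x)}{C_\beta x^\beta e^x}=1+A_\beta\,x^{-1/4}e^{-2\sqrt{\pi x}}\Big(\cos(2\sqrt{\pi x}+\theta_\beta)+O(x^{-1/2})\Big).
\end{equation}
Moreover, $A_\beta>0$ for every $\beta\ne0$.
\end{theorem}

So $\omega(\beta)=\beta$, and there are no corrections of power size. For $\beta\neq0$ the graphs of $f_\beta$ and $C_\beta x^\beta e^x$ cross infinitely often. The corresponding estimates for the coefficients and for the metric are in corollary \ref{cor-metric}.

The value of $C_\beta$ is also asked about in \cite{S3}. We do not obtain a closed form, but we prove the following, where $\gamma$ is Euler's constant.

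\begin{theorem}\label{thm-second}
We have $C_\beta\ge e^{\gamma\beta}\Gamma(1-\beta)$, with equality only for $\beta=0$. Moreover,
$$C_\beta=1+2\gamma\beta+O(\beta^2)\quad(\beta\to0),\qquad C_\beta\sim\frac1{1-\beta}\log\frac1{1-\beta}\quad(\beta\to1).$$
\end{theorem}

The proof of theorem \ref{thm-main} does not use the results of \cite{MW,SS,S2,S3}. It has three steps.

The first is to find a linear problem inside \eqref{e-1}. The sequence $n-\beta-c_{n-1}/c_n$ is exactly harmonic for a Markov chain built from $f$, and this chain is a martingale. The maximum principle and a Doeblin coupling then give the conjecture, with error $O(e^{-a\sqrt x})$ for some $a>0$.

The second is to compare the chain with a heat operator at time one, whose Green function we compute by Poisson summation. This is suggested by two known facts: the Berezin transform of the plane is a heat operator (see \cite{IKPS} for its relation to balanced metrics), and it has non-harmonic fixed points \cite{E}. We obtain an expansion in Bessel functions $K_0(2\sqrt{2\pi ikx})$.

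The third is to show that the term $k=1$ is always present. One step of the chain can create only two sign changes, whereas the term $k=2$ would need four. The tool is the classical variation diminishing property \cite{K}, used in the spirit of the zero numbers for delay equations \cite{MP}.

Section \ref{sec-2} contains the existence proof and the linear problem. The three steps are carried out in sections \ref{sec-3}, \ref{sec-4} and \ref{sec-5}. Theorem \ref{thm-second} is proved in section \ref{sec-6}.

\section{Setting-up}\label{sec-2}

\subsection*{Notations}
\begin{itemize}
\item We fix $\beta<1$. The letters $C,c$ denote positive constants that may change from line to line. Integrals without limits are over $[0,\infty)$.
\item $\sigma_0=1-\beta$, and $\sigma_n=1$ for $n\ge1$.
\item $p_n(x)=c_nx^n/f(x)$ and $u=xf'/f$.
\item $r_0=0$, and $r_n=c_{n-1}/c_n$ for $n\ge1$.
\item $v=u-x-\beta$ and $d_n=n-\beta-r_n$.
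\item $\phi(x)=\log\big(f(x)x^{-\beta}e^{-x}\big)$, so that $x\phi'=v$.
\item $\psi_n=\log\big(c_n\Gamma(n+1-\beta)\big)$ and $p_n^*(x)=x^{n-\beta}e^{-x}/\Gamma(n+1-\beta)$, so that $p_n=p_n^*e^{\psi_n-\phi}$.
\item $g_n(x)=(1+n)^{-1/2}e^{-c(\sqrt n-\sqrt x)^2}$. By decreasing $c$ we can absorb any factor $e^{C|\sqrt n-\sqrt x|}$ into $Cg_n$.
\item $\|w\|_b=\sup_{x\ge0}e^{b\sqrt x}|w(x)|$. The Banach space $\bcal_b$ consists of the real continuous $w$ on $[0,\infty)$ with $e^{b\sqrt x}w(x)\to0$.
\item $\kappa_k=2\sqrt{\pi|k|}$ for $k\in\mathbb Z$.
\end{itemize}

Comparing powers of $s$, we see that \eqref{e-1} is equivalent to
\begin{equation}\label{e-bal}
\int p_n\,dx=\sigma_n\qquad(n\ge0).
\end{equation}
In particular all $c_n$ are positive. Directly from the definitions,
\begin{equation}\label{e-id}
\begin{gathered}
xp_{n-1}=r_np_n,\qquad xp_n'=(n-u)p_n,\\
\sum p_n=1,\qquad \sum np_n=u,\qquad \sum r_np_n=x.
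\end{gathered}
\end{equation}
If $W(x)=(1+x)^\lambda e^{-b\sqrt x}$, then $\log W$ is a Lipschitz function of $\sqrt x$. Hence
\begin{equation}\label{e-gauss}
\sum_ng_n(x)W(n)\le CW(x),\qquad\int g_n(x)W(x)\,dx\le CW(n).
\end{equation}

\subsection{Preparation}
A \emph{truncated solution} is a polynomial of degree $N$ with positive coefficients and $f(0)=1$, such that $\int_0^{N+1-\beta}p_n\,dx=\sigma_n$ for $0\le n\le N$.

\begin{lem}\label{lem-ratio}
Put $\rho_1=r_1/\sigma_0$, and $\rho_n=r_n$ for $n\ge2$. For a solution and $n\ge1$, or a truncated solution and $1\le n\le N$, we have
$$\tfrac12(n-\beta)\le\rho_n\le2(n+1-\beta).$$
For a solution we also have $r_n/n\to1$.
\end{lem}

\begin{proof}
The $q_n=p_n/\sigma_n$ are probability densities on the interval of integration, and $xq_{n-1}=\rho_nq_n$. So $\rho_n$ is the mean of $q_{n-1}$, and it increases with $n$ by the Cauchy--Schwarz inequality. The function $\sum_{j<n}\sigma_jq_j\le1$ has mass $n-\beta$, so its first moment is at least $(n-\beta)^2/2$. This moment is at most $(n-\beta)\rho_n$, which gives the lower bound.

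Fix $0<\theta<1$. On $[0,\theta\rho_n]$ we have $q_j\le\theta^{j-n+1}q_{n-1}$ for $j\ge n$. Integrating $\sum\sigma_jq_j=1$ over this interval gives
$$\theta\rho_n\le n-\beta+\frac\theta{1-\theta}.$$
For $x\ge\rho_n/\theta$ we have $q_j\le\theta^{n-j}q_n$ for $j<n$. Splitting the mass of $\sum_{j<n}\sigma_jq_j$ at $\rho_n/\theta$ gives
$$n-\beta\le\frac{\rho_n}\theta+\max(1,\sigma_0)\frac\theta{1-\theta}.$$
Take $\theta=\frac12$ for the upper bound. For the last claim, let $n\to\infty$ and then $\theta\to1$.
\end{proof}

\begin{prop}\label{prop-exist}
A solution exists for every $\beta<1$.
\end{prop}

\begin{proof}
The Kempf--Ness type function
$$\int_0^{N+1-\beta}\log\Big(\sum_{n=0}^Nc_nx^n\Big)dx-\sum_{n=0}^N\sigma_n\log c_n$$
on $(0,\infty)^{N+1}$ is invariant under scaling. On the set $\max c_n=1$, the integral is bounded below, and the remaining part tends to $+\infty$ if some $c_n\to0$. So there is a minimum. After scaling, it is a truncated solution.

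By lemma \ref{lem-ratio}, each $c_n$ is bounded below independently of $N$, and $c_n\le C2^n/\Gamma(n+1-\beta)$. So a subsequence converges locally uniformly to an entire function. Since
\begin{equation}\label{e-dom}
p_n(x)\le\min(1,r_{n+1}r_{n+2}x^{-2}),
\end{equation}
dominated convergence gives \eqref{e-bal} for the limit.
\end{proof}

\subsection{The linear problem}
From now on $f$ is any solution. For $m\ge2$ and $n\ge0$, put
$$Q(m,n)=\int p_{m-1}p_n\,dx>0.$$

\begin{prop}\label{prop-linear}
We have
\begin{equation}\label{e-linear}
v=\sum_{n\ge0}d_np_n,\qquad d_m=\int vp_{m-1}\,dx\quad(m\ge2).
\end{equation}
The sequences $1$, $n$ and $d_n$ satisfy $h_m=\sum_nQ(m,n)h_n$ for $m\ge2$. All values of $d_n$ and of $v$ lie between $d_0=-\beta$ and $d_1$.
\end{prop}

\begin{proof}
By \eqref{e-id}, $(xp_n)'=(n+1-u)p_n$. By \eqref{e-dom}, $xp_n$ vanishes at $0$ and at $\infty$. Thus
\begin{equation}\label{e-mom}
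\int up_n\,dx=(n+1)\sigma_n,\qquad\int xp_n\,dx=r_{n+1}\qquad(n\ge0).
\end{equation}
Together with \eqref{e-id}, this gives \eqref{e-linear} and shows that $1$, $n$, $r_n$ satisfy the stated equation. Hence so does $d_n$.

Lemma \ref{lem-ratio} says that $d_n=o(n)$. So for $\epsilon>0$, each of the sequences $\pm d_n-\epsilon n$ tends to $-\infty$ and attains its maximum. This cannot happen at any $m\ge2$, because all $Q(m,n)$ are positive. Letting $\epsilon\to0$ gives the bounds for $d_n$, and those for $v$ follow from \eqref{e-linear}.
\end{proof}

\begin{rmk}
When $\beta=0$ we have $\sigma_0=1$, so the argument also applies to $m=1$. It gives $d_n=d_0=0$, that is $f=e^x$. This is a short proof of the theorem of \cite{MW}.
\end{rmk}

\section{Pinning down the exponent}\label{sec-3}

\begin{lem}\label{lem-kernel}
We have $p_n\le Cg_n$ for $n\ge0$, and $p_n^*\le Cg_n$ for $n\ge1$. For each $L$ there is $c(L)>0$ such that $p_n(x)\ge c(L)n^{-1/2}$ when $|\sqrt n-\sqrt x|\le L$ and $n$ is large.
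\end{lem}

\begin{proof}
Let $n\ge1$ and $a=n-\beta$. By Stirling's formula, $p_n^*(x)$ is comparable to $a^{-1/2}e^{-I}$, where $I=a\log(a/x)-a+x$. Since
$$(\sqrt a-\sqrt x)^2\le I\le(a-x)^2/x,$$
both the upper and the lower bound hold for $p_n^*$.

As $v$ is bounded, $|\phi(x)-\phi(n)|\le C|\log(x/n)|$. By \eqref{e-bal},
\begin{equation}\label{e-psi}
e^{-\psi_n}=\int p_n^*e^{-\phi}\,dx\qquad(n\ge1).
\end{equation}
The integrals $\int p_n^*\,(x/n)^{\pm C}dx$ are bounded for large $n$. So \eqref{e-psi} and Jensen's inequality give $\psi_n=\phi(n)+O(1)$. Hence $|\psi_n-\phi(x)|\le C+C|\sqrt n-\sqrt x|$ for $x,n\ge1$, and the bounds pass to $p_n$ in this range. For the remaining cases, use $p_n(x)\le f(1)p_n(1)$ for $x\le1$, and $p_0=1/f\le Ce^{-x/2}$.
\end{proof}

Integrating, we obtain
\begin{equation}\label{e-Q}
Q(m,n)\le Cg_n(m),\qquad Q(m,n)\ge c(L)m^{-1/2},
\end{equation}
where the lower bound holds when $|\sqrt m-\sqrt n|\le L$ and $m$ is large.

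\begin{prop}\label{prop-decay}
There are $a>0$ and $d_\infty\in\R$ such that $d_n=d_\infty+O(e^{-a\sqrt n})$ and $v(x)=d_\infty+O(e^{-a\sqrt x})$.
\end{prop}

\begin{proof}
Let $(X_j)$ be the Markov chain with transition probabilities $Q$, absorbed at $0$ and $1$. It is a non-negative integer-valued martingale, so it is almost surely eventually constant. Since $Q(m,m)<1$, it is almost surely absorbed.

Let $R$ be a large integer and $M=R^2$. Start the chain at any $m\ge M$, let $\tau$ be the first time it is below $M$, and put $Y=X_{\tau+1}$. Since $d$ is bounded and harmonic, $d_m=\E d_Y$. The constants below do not depend on $m$ or $R$.

We have $Q(k,n)=c_{k-1}c_n\int x^{k+n-1}f^{-2}dx$, and moment sequences are log-convex. So $Q(k,n)/Q(M,n)$ is non-decreasing in $n$ for $k\ge M$. The law of $X_\tau$ is a mixture of the laws $Q(k,\cdot)$, $k\ge M$, conditioned on $[0,M)$. It therefore stochastically dominates $Q(M,\cdot)$ conditioned on $[0,M)$. By \eqref{e-Q}, $Q(M,[0,M))\ge c$, and
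$$\mathbb P(\sqrt{X_\tau}<R-j)\le Ce^{-j}\qquad(j\ge0).$$
In particular, $\sqrt{X_\tau}$ is within a fixed distance of $R$ with probability at least $\frac12$. Applying \eqref{e-Q} to one more step, we get
$$\mathbb P(\sqrt Y<R-j)\le Ce^{-j/2},\qquad\mathbb P(Y=n)\ge c/R\quad(M\le n\le M+R).$$
So the variables $Y,Y'$ for two starting points $m,m'\ge M$ can be coupled to agree with probability at least some fixed $\delta\in(0,1)$.

For $R\in\mathbb Z$, let $\Omega(R)$ be the oscillation of $d$ on $\{n:\sqrt n\ge R\}$. The coupling shows that, for large $R$ and every integer $L\ge1$,
$$\Omega(R)\le(1-\delta)\,\Omega(R-L)+C\sum_{j\ge L}e^{-j/2}\,\Omega(R-j-1).$$
Choose $L$ with $C\sum_{j\ge L}e^{-j/2+(j+1)/4}\le\delta/2$, and then $a\in(0,\frac14)$ with $(1-\delta)e^{aL}\le1-\delta/2$. Since $\Omega$ is bounded, induction on $R$ gives $\Omega(R)=O(e^{-aR})$. This proves the claim for $d_n$. The claim for $v$ follows from \eqref{e-linear} and \eqref{e-gauss}.
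\end{proof}

We can now prove conjecture \ref{conj}.

\begin{theorem}\label{thm-conj}
We have $d_\infty=0$. Consequently $f(x)=C_\beta x^\beta e^x(1+O(e^{-a\sqrt x}))$ with $C_\beta>0$, and the solution is unique.
\end{theorem}

\begin{proof}
Put $\chi=\log f-x$, so that $x\chi'=v+\beta$. With $s=1-1/q$ and $x=qy$, equation \eqref{e-1} becomes
\begin{equation}\label{e-q}
\int e^{-y}e^{\chi((q-1)y)-\chi(qy)}\,dy=1-\frac\beta q\qquad(q\ge1).
\end{equation}
The quantity $q[\chi(qy)-\chi((q-1)y)]$ is uniformly bounded for $q\ge2$. For each $y>0$ it tends to $\beta+d_\infty$ as $q\to\infty$. By dominated convergence, the left side of \eqref{e-q} is $1-(\beta+d_\infty)/q+o(1/q)$. So $d_\infty=0$, and integrating $\phi'=v/x$ gives the asymptotics.

Uniqueness follows by a comparison argument of the kind used in \cite{S2,S3}. Let $\tilde f$ be a multiple of another solution, chosen so that $f/\tilde f\to1$. Suppose the ratio is not constant. After exchanging the two functions if necessary, it attains its maximum $\Lambda$ at some $x_0\in[0,\infty)$. By \eqref{e-bal}, $c_n<\Lambda\tilde c_n$ for every $n$. Then $f(x_0)<\Lambda\tilde f(x_0)$, a contradiction.
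\end{proof}

\section{Narrowing to the true rate}\label{sec-4}

By \eqref{e-linear},
\begin{equation}\label{e-T}
v=Tv+d_0p_0+d_1p_1,\qquad\text{where}\quad Tw=\sum_{m\ge2}p_m\int p_{m-1}w\,dy.
\end{equation}
We will compare $T$ with the operator
$$Bw(x)=\int e^{-x-y}H(xy)\,w(y)\,\frac{dy}y,\qquad H(t)=\sum_{m\ge1}\frac{t^m}{m!\,(m-1)!}=\sqrt t\,I_1(2\sqrt t).$$
We use the standard integral formulas and asymptotics of the Bessel functions $I_\nu$ and $K_\nu$; see \cite{W}.

\subsection{The heat operator}
For a function $w$ on $[0,\infty)$, put $w^\sharp(z)=w(x)/x$, where $z\in\R^4$ and $x=|z|^2$. Let $h_t(z)=(\pi t)^{-2}e^{-|z|^2/t}$ be the heat kernel of $\frac14\Delta$. The radial part of Lebesgue measure is $\pi^2y\,dy$, and the mean of $e^{2z\cdot z'}$ over $|z'|^2=y$ is $H(xy)/(xy)$. Hence
$$(Bw)^\sharp=h_1*w^\sharp.$$
For $k\in\mathbb Z$, define
$$\Phi_k(x)=x\int t^{-2}e^{-x/t-2\pi ikt}\,dt,\qquad\text{so that}\quad\Phi_k^\sharp=\pi^2\int e^{-2\pi ikt}h_t\,dt.$$
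These functions are bounded and extend continuously to $x=0$. We have $\Phi_0=1$, and for $k\ne0$, $x\ge1$,
\begin{equation}\label{e-Phi}
\Phi_k(x)=\xi K_1(\xi)=\sqrt{\pi\xi/2}\;e^{-\xi}\big(1+O(|\xi|^{-1})\big),\qquad\xi=2\sqrt{2\pi ikx}.
\end{equation}
Here $\xi=(1\pm i)\kappa_k\sqrt x$, according to the sign of $k$. By the semigroup property, applying $B^j$ to $\Phi_k$ replaces the range of integration by $[j,\infty)$. So
\begin{equation}\label{e-BPhi}
B^j1=1-e^{-x/j},\qquad|\Phi_k-B\Phi_k|\le e^{-x}.
\end{equation}

\begin{lem}\label{lem-green}
Let $b>0$ be different from all $\kappa_k$. For $\zeta\in\bcal_b$, the equation $w-Bw=\zeta$ has exactly one bounded solution. It has the form
$$w=\sum_{\kappa_k<b}\ell_k(\zeta)\Phi_k+S\zeta,$$
where $S$ is a bounded operator on $\bcal_b$, and the $\ell_k=\overline{\ell_{-k}}$ are bounded linear functionals that do not depend on $b$.
\end{lem}

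\begin{proof}
Uniqueness follows from $B^j1\to0$. Since $|B^j\zeta|\le xj^{-2}\int|\zeta|$ for $j\ge1$, the series $w=\sum_{j\ge0}B^j\zeta$ defines a continuous solution. We have $w^\sharp=\zeta^\sharp+\mathcal G*\zeta^\sharp$ with $\mathcal G=\sum_{j\ge1}h_j$.

For $z\ne0$, the function $t\mapsto h_t(z)$, extended by zero to $t\le0$, is smooth and $O(t^{-2})$, and its Fourier transform decays rapidly. Poisson summation gives
$$\mathcal G=\pi^{-2}\sum_{k\in\mathbb Z}\Phi_k^\sharp=\pi^{-2}\sum_{\kappa_k<b}\Phi_k^\sharp+\mathcal G_1.$$
By \eqref{e-Phi} and the boundedness of $\mathcal G$, we have $|\mathcal G_1(z)|\le C|z|^{-2}e^{-b'|z|}$ for some $b'>b$. Therefore
$$|\mathcal G_1*\zeta^\sharp(z)|\le C\|\zeta\|_b\,e^{-b|z|}\int_{\R^4}\frac{e^{-(b'-b)|z-z'|}}{|z-z'|^2|z'|^2}\,dz'\le C\|\zeta\|_b\frac{e^{-b|z|}}{|z|^2}.$$

Now fix $k$ with $\kappa_k<b$. Away from the origin, $\Phi_k^\sharp$ solves $\frac14\Delta U=2\pi ikU$. The regular radial solution with value $1$ at the origin is $\Psi_k(|z|^2)$, where $\Psi_k(y)=H(2\pi iky)/(2\pi iky)$ and $\Psi_0=1$. So for $y<x$, the mean of $\Phi_k^\sharp(z-z')$ over $|z'|^2=y$ equals $\Psi_k(y)\Phi_k(x)/x$. This mean is symmetric in $x$ and $y$. With $\ell_k(\zeta)=\int\Psi_k\zeta\,dy$, we get
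$$\frac x{\pi^2}\,\Phi_k^\sharp*\zeta^\sharp=\ell_k(\zeta)\Phi_k(x)+\int_x^\infty\Big[\frac xy\Psi_k(x)\Phi_k(y)-\Phi_k(x)\Psi_k(y)\Big]\zeta(y)\,dy.$$
For $k\ne0$ and $y\ge1$ we have $|\Psi_k(y)|\le Cy^{-3/4}e^{\kappa_k\sqrt y}$. So for $1\le x\le y$, the bracket is bounded by
$$Cy^{-1/2}(1+\sqrt y-\sqrt x)\,e^{\kappa_k(\sqrt y-\sqrt x)}.$$
This also holds for $k=0$, where the bracket is $x/y-1$. Hence the last integral is at most $C\|\zeta\|_be^{-b\sqrt x}$ in absolute value for $x\ge1$. For $x\le1$ it is plainly bounded by $C\|\zeta\|_b$.

We have shown that $\|S\zeta\|_b\le C\|\zeta\|_b$. The same estimate holds, with the same $S$, for a slightly larger exponent. Since compactly supported functions are dense in $\bcal_b$, the operator $S$ preserves $\bcal_b$.
\end{proof}

\subsection{The comparison}

\begin{lem}\label{lem-compare}
Suppose $v=O(e^{-a\sqrt x})$ with $a>0$. Then for every $b\ge0$,
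$$\|(T-B)w\|_{a+b}\le C\|w\|_b,$$
and $T-B$ is a compact operator on $\bcal_b$.
\end{lem}

\begin{proof}
We have $\phi=\log C_\beta+O(e^{-a\sqrt x})$ on $[1,\infty)$. The interval $[0,1]$ contributes at most $1/\Gamma(n+1-\beta)$ to \eqref{e-psi}, and likewise to $\int p_n^*\,dx=1$. So $\psi_n=\log C_\beta+O(e^{-a\sqrt n})$ by \eqref{e-gauss}. It follows that
$$|p_n-p_n^*|\le Ce^{-a\sqrt n}g_n\qquad(n\ge1).$$
(For $x\le1$, both terms on the left are $O(e^{-cn})$.) Define $T_0$ like $T$, with $p_n^*$ in place of $p_n$. Then \eqref{e-gauss} gives $\|(T-T_0)w\|_{a+b}\le C\|w\|_b$.

The kernel of $T_0$ is $e^{-x-y}H_\beta(xy)/y$, where
$$H_\beta(t)=\sum_{m\ge2}\frac{t^{m-\beta}}{\Gamma(m+1-\beta)\Gamma(m-\beta)},\qquad tH_\beta''-H_\beta=\frac{t^{1-\beta}}{\Gamma(2-\beta)\Gamma(1-\beta)}.$$
The homogeneous equation has the solutions $H$ and $\tilde H=\sqrt t\,K_1(2\sqrt t)$. They have size $t^{1/4}e^{\pm2\sqrt t}$ at infinity, and their Wronskian is constant. A particular solution on $[1,\infty)$ is a constant multiple of
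$$\tilde H(t)\int_1^tH(y)y^{-\beta}dy+H(t)\int_t^\infty\tilde H(y)y^{-\beta}dy,$$
which grows at most polynomially. Near $0$, both $H$ and $H_\beta$ are $O(t)$. So $|H_\beta-\lambda H|\le Ct(1+t)^C$ for some constant $\lambda$, and
$$|(T_0-\lambda B)w|\le Ce^{-x/2}\|w\|_0.$$
Both $T1=1-p_0-p_1$ and $B1$ tend to $1$ at infinity, so $\lambda=1$. This proves the estimate.

The kernels of $T$ and $B$ depend continuously on $x$ as elements of $L^1(dy)$. So compactness follows from the estimate and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{theorem}\label{thm-expansion}
There are $\alpha_1,\alpha_2,\alpha_3\in\mathbb C$ such that, for every $b<4\sqrt\pi$,
\begin{align}
v(x)&=\Re\sum_{k=1}^3\alpha_k\Phi_k(x)+O(e^{-b\sqrt x}),\label{e-v}\\
\log\frac{f(x)}{C_\beta x^\beta e^x}&=-2\Re\sum_{k=1}^3\alpha_kK_0(2\sqrt{2\pi ikx})+O(e^{-b\sqrt x})\label{e-f}
\end{align}
as $x\to\infty$. In particular, \eqref{e-main} holds with $A_\beta=(\pi/2)^{1/4}|\alpha_1|$.
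\end{theorem}

\begin{proof}
Suppose $v=O(e^{-a\sqrt x})$, which holds for some $a>0$ by section \ref{sec-3}. By \eqref{e-T} and lemma \ref{lem-compare},
$$\zeta:=v-Bv=(T-B)v+d_0p_0+d_1p_1=O(e^{-2a\sqrt x}).$$
Apply lemma \ref{lem-green} with $b<2a$. Since $v\to0$, we have $\ell_0(\zeta)=0$. So $a$ can be replaced by any number less than $\min(2a,\kappa_1)$. After finitely many rounds, every $a<\kappa_1$ is allowed. One more round gives \eqref{e-v} with $\alpha_k=2\ell_k(\zeta)$, because $2\kappa_1=\kappa_4=4\sqrt\pi$.

Formula \eqref{e-f} follows from $\phi'=v/x$ and $\int_x^\infty\Phi_k(y)\,dy/y=2K_0(2\sqrt{2\pi ikx})$. The last claim follows from $K_0(\xi)=\sqrt{\pi/(2\xi)}\,e^{-\xi}(1+O(|\xi|^{-1}))$.
\end{proof}

\begin{cor}\label{cor-metric}
With $t=\log x$, we have
\begin{gather*}
c_n=\frac{C_\beta}{\Gamma(n+1-\beta)}\Big(1+O\big(n^{-1/4}e^{-2\sqrt{\pi n}}\big)\Big),\\
\frac{d^2}{dt^2}\log f=x+O\big(x^{3/4}e^{-2\sqrt{\pi x}}\big).
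\end{gather*}
\end{cor}

\begin{proof}
The first formula follows from \eqref{e-f}, \eqref{e-psi} and \eqref{e-gauss}. In the same way, \eqref{e-v} and \eqref{e-linear} give $d_n=O(n^{1/4}e^{-2\sqrt{\pi n}})$. Now
$$\frac{d^2}{dt^2}\log f-x=xv'=\sum d_n(n-u)p_n,$$
and $|n-u|\le C\sqrt x\,(1+|\sqrt n-\sqrt x|)^2$ for $x\ge1$. So \eqref{e-gauss} gives the second formula.
\end{proof}

\section{The remainder cannot be smaller}\label{sec-5}

It remains to prove that $\alpha_1\ne0$ when $\beta\ne0$. In this section $\kappa=\kappa_2$, so that $\kappa^2=8\pi$.

\subsection{Counting sign changes}

\begin{defin}
A continuous function on $[0,\infty)$, or a sequence, is \emph{fast} with phase $\theta$ if for some $A>0$ and $\lambda\in\R$ it has the form
$$h(x)=Ax^\lambda e^{-\kappa\sqrt x}\big(\cos(\kappa\sqrt x+\theta)+o(1)\big)\qquad(x\to\infty).$$
\end{defin}

Let $P_x$ be a Poisson variable of mean $x$. Let $E_n$ be a sum of $n$ independent standard exponential variables, with $E_0=0$.

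\begin{lem}\label{lem-average}
Let $h$ be fast. For $x\ge0$ and an integer $n\ge0$, put $N=x+n$. Take either $Y=n+P_x$ and $\tau=x/N$, or (when $h$ is a function) $Y=x+E_n$ and $\tau=n/N$. Then, uniformly as $N\to\infty$,
$$\E h(Y)=AN^\lambda e^{-\kappa\sqrt N}\big(\cos(\kappa\sqrt N+\theta-2\pi\tau)+o(1)\big).$$
\end{lem}

\begin{proof}
It suffices to consider sequences along which $\tau\to\tau_0$. The explicit moment generating functions give $\E e^{t(Y-N)/\sqrt N}\to e^{\tau_0t^2/2}$ for every real $t$. Hence $Z=\sqrt Y-\sqrt N$ converges in law to a centered Gaussian of variance $\tau_0/4$. Since $|Z|\le|Y-N|/\sqrt N$, each exponential moment of $|Z|$ is eventually bounded.

The quotient $h(Y)/(AN^\lambda e^{-\kappa\sqrt N})$ is bounded by $Ce^{C|Z|}$. Its difference from $\Re\big(e^{-i(\kappa\sqrt N+\theta)}e^{-(1+i)\kappa Z}\big)$ tends to zero in probability. The lemma follows, because
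$$\E e^{-(1+i)\kappa Z}\to e^{i\kappa^2\tau_0/4}=e^{2\pi i\tau_0}.\qedhere$$
\end{proof}

\begin{prop}\label{prop-sign}
Let $w$ be a fast function, and let $(y_m)_{m\ge0}$ be a real sequence with $y_m=\int wp_{m-1}\,dx$ for $m\ge2$. Then $\sum y_mp_m$ and $w$ cannot have the same sign at every point.
\end{prop}

\begin{proof}
Suppose they do, and let $\theta$ be the phase of $w$. Put
$$G_0=\frac wf,\quad G_n(x)=\int_x^\infty G_{n-1},\qquad F_0=\sum c_my_mx^m,\quad F_n=F_0^{(n)}.$$
Then $F_0$ and $G_0$ have the same sign everywhere. With $\tilde w=e^xw/f$ and $\tilde y_m=m!\,c_my_m$, we have
$$e^xG_n(x)=\E\tilde w(x+E_n),\qquad e^{-x}F_n(x)=\E\tilde y_{n+P_x}.$$
Also $F_m(0)=\tilde y_m$ for all $m$, and $y_m=(m-1)!\,c_{m-1}G_m(0)$ for $m\ge2$.

By theorem \ref{thm-conj}, $\tilde w$ is fast with phase $\theta$. Since $m!\,c_m\sim C_\beta m^\beta$, lemma \ref{lem-average} with $\tau=1$ shows that $y$ and $\tilde y$ are fast with the same phase. Write $\Theta(N)=\kappa\sqrt N+\theta$ and
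$$\Theta_G(x,n)=\Theta(x+n)-\frac{2\pi n}{x+n},\qquad\Theta_F(x,n)=\Theta(x+n)-\frac{2\pi x}{x+n}.$$
By the same lemma, $G_n(x)$ and $F_n(x)$ are positive multiples of $\cos\Theta_G+o(1)$ and $\cos\Theta_F+o(1)$ respectively, as $x+n\to\infty$.

We regard $G$ and $F$ as functions of the point $(x,n)$. A \emph{path} consists of horizontal segments and jumps $n\to n\pm1$. For all large integers $j$ we have the following.
\begin{itemize}
\item[$(*)$] A path on which $G>0$, and which starts in the bounded region $|\Theta_G-2\pi j|<\pi$, stays in that region. The same holds for $F$ and $\Theta_F$.
\end{itemize}
Indeed, $G<0$ where $\frac{3\pi}4\le|\Theta_G-2\pi j|\le\frac{5\pi}4$, and a jump changes $\Theta_G$ by $o(1)$. The argument for $F$ is identical.

For large $j$, let $Z_j$ be the greatest length of a list $m_1<\dots<m_L$ along which $y$ alternates strictly in sign, with $y_{m_L}>0$ and $|\Theta(m_L)-2\pi j|<\pi$. We can extend such a list by the first indices at which $\Theta$ exceeds $(2j+1)\pi,\dots,(2j+4)\pi$. So
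\begin{equation}\label{e-four}
Z_{j+2}\ge Z_j+4.
\end{equation}

Take a list realizing $Z_{j+2}$, and delete $0$ and $1$ if they occur. Then $G$ alternates along the remaining points $(0,m_i)$. At the last one, $G>0$ and $|\Theta_G-2\pi(j+1)|<\pi$. We now move these points, keeping their signs and their order. Let $\Pi_n$ be the ordered set consisting of $(0,0),\dots,(0,n)$, followed by the points $(x,n)$, $x>0$, in increasing order.

\emph{Step 1: moving down.} Suppose $G$ alternates along a list in $\Pi_n$, with $n\ge1$. For each point $(x,n)$ of the list, let $x^+$ be the first zero of $G_n$ after $x$, or $\infty$ if there is none. Since $G_n(x)=\int_x^{x^+}G_{n-1}$, there is $x'\in(x,x^+)$ where $G_{n-1}$ has the sign of $G_n(x)$. Move the point to $(x',n)$ and then to $(x',n-1)$. The intervals $[x,x^+)$ are disjoint, so we get an alternating list in $\Pi_{n-1}$.

Repeating this, we reach a list in $\Pi_0$ along which $G_0$, and hence $F_0$, alternates. By $(*)$, its last point satisfies $|\Theta_G-2\pi(j+1)|<\pi$. Since $n=0$ there, this says $|\Theta_F-2\pi j|<\pi$.

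\emph{Step 2: moving up.} Suppose $F$ alternates along a list in $\Pi_n$, and let $(x,n)$ be a point of the list with $x>0$. If $F_n$ has no zero in $[0,x]$, move the point to $(0,n)$. This can happen only for the first point of the list in row $n$. Otherwise, let $x^-$ be the last zero of $F_n$ before $x$. By the mean value theorem, there is $x'\in(x^-,x)$ where $F_{n+1}$ has the sign of $F_n(x)$. Move the point to $(x',n)$ and then to $(x',n+1)$. The intervals $(x^-,x]$ are disjoint, so we get an alternating list in $\Pi_{n+1}$.

By $(*)$, the last point stays in the bounded region $|\Theta_F-2\pi j|<\pi$. So it reaches the axis $x=0$ after finitely many moves, and then all earlier points are on that axis too. There $F$ has the sign of $y$, and $\Theta_F=\Theta$. Hence $Z_j\ge Z_{j+2}-2$, which contradicts \eqref{e-four}.
\end{proof}

\subsection{The first term is present}
If $\alpha_1=0$ and $\alpha_2\ne0$, then $v$ itself contradicts proposition \ref{prop-sign}. To exclude all faster rates of decay as well, we perturb $v$.

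\begin{lem}\label{lem-perturb}
For every open interval $J\subset(0,\infty)$, there is $\eta\in\Re\Phi_2+\bcal_6$ such that $\eta-T\eta$ has compact support in $J$.
\end{lem}

\begin{proof}
Note that $3<\kappa_1$ and $5<\kappa_2<6<\kappa_3$. We use lemma \ref{lem-compare} with $a=3$ and lemma \ref{lem-green} with $b=6$. On $\bcal_6$ we have
$$(1-T)S\zeta=\zeta-\sum_{|k|\le2}\ell_k(\zeta)(1-B)\Phi_k-(T-B)S\zeta.$$
So $(1-T)S$ is the identity plus a compact operator, and its range is closed and of finite codimension. The larger subspace $V=(1-T)\bcal_6+C_c(J)$ is therefore closed.

A bounded functional vanishing on $V$ is given by a real Radon measure $\mu$ with $\int e^{-6\sqrt x}d|\mu|<\infty$. From $\mu(w)=\mu(Tw)$ we see that $\mu$ has the density
$$\sum_{m\ge2}\mu(p_m)\,p_{m-1}(y).$$
By lemma \ref{lem-kernel}, $|\mu(p_m)|\le Ce^{6\sqrt m}$. So this density is an entire function divided by $f$. It vanishes on $J$, hence everywhere. Thus $V=\bcal_6$.

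Finally, $\|\Phi_2\|_5<\infty$. So \eqref{e-BPhi} and lemma \ref{lem-compare} give $(1-T)\Re\Phi_2=O(e^{-8\sqrt x})$. This function therefore lies in $V$, which is the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Existence, uniqueness and \eqref{e-main} are given by proposition \ref{prop-exist} and theorems \ref{thm-conj} and \ref{thm-expansion}. Suppose $\beta\ne0$ and $\alpha_1=0$. Since $v(0)=-\beta$, there is an open interval $J$ on which $|v|\ge|\beta|/2$. Take $\eta$ from lemma \ref{lem-perturb}, and put $w=v+\epsilon\eta$, where $\epsilon$ is small and $\alpha_2+\epsilon\ne0$. By \eqref{e-v},
$$w=\Re\big((\alpha_2+\epsilon)\Phi_2\big)+O(e^{-6\sqrt x}),$$
so $w$ is fast by \eqref{e-Phi}.

Put $y_0=d_0$, $y_1=d_1$, and $y_m=\int wp_{m-1}\,dx$ for $m\ge2$. By \eqref{e-T},
$$\sum y_mp_m=v+\epsilon T\eta.$$
This equals $w$ outside $J$. On $J$, both functions have the sign of $v$ when $\epsilon$ is small enough. This contradicts proposition \ref{prop-sign}, so $A_\beta>0$.
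\end{proof}

\section{The constant}\label{sec-6}

We now prove theorem \ref{thm-second}. Let $E$ be a standard exponential variable, and recall that $\chi=\log f-x$. For integers $q\ge1$, put
$$Y_q=\chi((q-1)E)-\chi(qE),\qquad D_q=\log\E e^{Y_q}-\E Y_q.$$
Jensen's inequality gives $D_q\ge0$. By \eqref{e-q},
$$\sum_{q=1}^ND_q=\log\frac{\Gamma(N+1-\beta)}{\Gamma(1-\beta)\,N!}+\E\chi(NE).$$
By theorem \ref{thm-conj} and dominated convergence, $\E\chi(NE)=\log C_\beta+\beta\log N-\gamma\beta+o(1)$. Letting $N\to\infty$, we obtain the exact formula
\begin{equation}\label{e-C}
\log C_\beta=\gamma\beta+\log\Gamma(1-\beta)+\sum_{q\ge1}D_q.
\end{equation}
This gives the lower bound. Equality forces $D_1=0$, so that $\chi$ is constant and $\beta=0$.

Put $\delta=1-r_1$. By proposition \ref{prop-linear}, $x\chi'=\sum_{n\ge1}(d_n+\beta)p_n$, and each $d_n+\beta$ lies between $0$ and $\delta$. So $x\chi'=\delta h$ for a function $h$ with $0\le h\le1-p_0$. For $q\ge2$ we get $|Y_q|\le2|\delta|/q$, and Hoeffding's lemma gives
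\begin{equation}\label{e-D}
D_q\le2\delta^2/q^2\qquad(q\ge2).
\end{equation}

\subsection*{The limit $\beta\to0$}
By \eqref{e-mom}, $\delta\int hp_0\,dx=\sigma_0-r_1=\delta-\beta$. So
$$\beta=\delta\Big(1-\int hp_0\,dx\Big),\qquad1-\int hp_0\,dx\ge\beta+\int p_0^2\,dx.$$
Lemma \ref{lem-ratio} bounds $f(1)$ uniformly for $|\beta|\le\frac12$. Hence $\int p_0^2\,dx\ge c$ and $1-p_0\le Cx$, with uniform constants. It follows that $\delta=O(\beta)$ and $|Y_1|\le C|\beta|E$. Thus $D_1\le\E(e^{Y_1}-1-Y_1)=O(\beta^2)$. Now \eqref{e-C} and \eqref{e-D} give $\log C_\beta=2\gamma\beta+O(\beta^2)$.

\subsection*{The limit $\beta\to1$}
By lemma \ref{lem-ratio}, $r_1=1/c_1\to0$, and the functions
$$\frac f{c_1}=r_1+x+\frac{x^2}{r_2}+\frac{x^3}{r_2r_3}+\cdots$$
form a normal family. By \eqref{e-dom}, every limit is $x$ times a solution for $\beta=0$. So $f/c_1\to xe^x$, that is, $\chi-\log c_1\to\log x$. Since $|x\chi'|\le1$, this convergence is dominated by $C(1+|\log x|)$. Therefore $D_q\to0$ for each $q\ge2$, and
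$$D_1=\log(1-\beta)+\log c_1-\gamma+o(1).$$
With \eqref{e-C} and \eqref{e-D}, this gives $C_\beta\sim c_1$. Finally, \eqref{e-bal} and lemma \ref{lem-ratio} give
$$(1-\beta)c_1=\int\frac{dx}{r_1+x+x^2/r_2+\cdots}=\log c_1+O(1).$$
So $c_1\sim\frac1{1-\beta}\log\frac1{1-\beta}$, and theorem \ref{thm-second} is proved.\qed

\end{document}
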